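\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\hc}{\widehat c}
\newcommand{\hL}{\widehat L}
\newcommand{\hx}{\widehat x}
\newcommand{\bn}{\mathbf n}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dv}{div}

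\begin{document}
\title[Heights of dual varieties]{Heights of Dual Varieties, Jet Bundles, and the Coefficients of Hyperdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G40, 14N05, 11R06}
\keywords{Discriminants, hyperdeterminants, Mahler measure, projective duality, Bott--Chern forms}

\begin{abstract}
Let $X\subset\PP^{N-1}$ be a smooth variety over $\Q$. We prove a Pl\"ucker formula for the height of its dual, in terms of arithmetic Chern numbers of $X$ and harmonic numbers. It gives the Gaussian Mahler measure of the hyperdeterminant of every format and of the discriminant of forms of every degree. We also find the growth rate of the largest coefficient of these polynomials. Its logarithm is asymptotic to $(k+2)!/(4e^2)$ for the $2\times\dots\times2$ hyperdeterminant with $k$ factors, and to $\frac12n(n+3)d^n\log d$ for the discriminant of forms of degree $d$ in $n+1$ variables.
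\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Let $X\subset\PP^{N-1}$ be a smooth, geometrically irreducible variety of dimension $n$ over $\Q$. Put $L=\cO_X(1)$ and let $V\cong\Z^N$ be the lattice of linear forms. If the dual variety of $X$ is a hypersurface, it has an irreducible equation $\Delta_X$ with coprime integer coefficients, unique up to sign. Otherwise we put $\Delta_X=1$.

Fix a Hermitian norm on $V_\C$ which is invariant under conjugation, and let $G\in V_\C$ be a standard complex Gaussian vector. For a homogeneous polynomial $R$ on $V_\C$ we define the \emph{Gaussian Mahler measure}
\[
M(R):=\E\log|R(G)|^2+\gamma\deg R ,
\]
where $\gamma$ is Euler's constant. For primitive integral $R$, the number $\frac12M(R)$ is the Faltings height of $\{R=0\}$, up to a multiple of $\deg R$ depending only on the normed lattice $V$. We write $\|R\|_\infty$ for the largest absolute value of a coefficient of $R$.

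The degree of $\Delta_X$ is given by the classical formula
\begin{equation}\label{degree}
\delta:=\deg\Delta_X=\sum_{j=0}^n(n-j+1)\int_Xc_j(\Omega_X)\,c_1(L)^{n-j}.
\end{equation}
Much less is known about the size of $\Delta_X$, even in the classical cases. We consider three questions.

\medskip
\noindent\textbf{Problem 1.} \emph{Find the counterpart of \eqref{degree} for the \textbf{height} of the dual variety.}

\medskip
\noindent\textbf{Problem 2.} \emph{Compute this height \textbf{exactly} for hyperdeterminants and for discriminants of forms.}

\medskip
\noindent\textbf{Problem 3.} \emph{Determine the growth of the \textbf{largest coefficient} of the hyperdeterminant as the number of factors increases, and of the discriminant as the degree increases.}

\medskip
To state the answers, let $\cX$ be the closure of $X$ in the flag scheme over $\Z$ of quotients $V\to J\to L$ of ranks $n+1$ and $1$. Here $X$ is embedded by its bundle of $1$-jets. Put
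\[
\Omega:=\ker(J\to L)\otimes L^{-1}.
\]
These bundles inherit metrics from $V_\C$. On $X$ the bundle $\Omega$ is the cotangent bundle with the Fubini--Study metric. If the closure of $X$ in $\PP^{N-1}_\Z$ is smooth over $\Z$, then $\cX$ is that closure and $\Omega=\Omega_{\cX/\Z}$. The bracket $\la\ \cdot\mid\cX\ra$ denotes \emph{twice} the arithmetic degree on $\cX$, and $\hL=\hc_1(L)$. Finally,
\[
H_j:=1+\tfrac12+\dots+\tfrac1j,\qquad \sigma_j:=H_1+\dots+H_j=(j+1)(H_{j+1}-1),
\]
with $H_0=\sigma_0=0$.

\begin{thmA}
For every $X$ as above and every choice of Hermitian norm,
\begin{equation}\label{plucker}
M(\Delta_X)=\sum_{j=0}^n\Big(\big\la\hc_j(\Omega)\,\hL^{\,n+1-j}\mid\cX\big\ra+H_{n-j}\int_Xc_j(\Omega_X)\,c_1(L)^{n-j}\Big).
\end{equation}
\end{thmA}

This answers Problem 1. Next let $X=\PP^{n_1}\times\dots\times\PP^{n_k}$ and $L=\cO(d_1,\dots,d_k)$. Let $V$ be the lattice of integral forms of this multidegree, with the Bombieri--Weyl norm. If all $d_i=1$, then $\Delta_X$ is the hyperdeterminant of format $(n_1+1)\times\dots\times(n_k+1)$ and $G$ is a tensor with independent standard entries. If $k=1$, then $\Delta_X$ is the discriminant $\Disc_{n,d}$. Put $\bn=(n_1,\dots,n_k)$ and
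\[
P:=\prod_i(1+z_i),\qquad D:=P\cdot\Big(1-\sum_i\frac{d_iz_i}{1+z_i}\Big).
\]
Let $\beta$, $\beta_i$ and $\tau$ be the coefficients of $z^{\bn}$ in
\[
\frac1{PD},\qquad\frac{1+z_i}{PD},\qquad-\frac{\log D}{PD}.
\]
The degree $\delta$ is the coefficient of $z^\bn$ in $D^{-2}$, see \cite{GKZ}.

\begin{thmB}
For every Segre--Veronese variety,
\begin{equation}\label{sv}
M(\Delta_X)=\tau+\sum_{i=1}^k\sigma_{n_i}\Big(\frac{d_i\delta}{n_i+1}-\beta_i\Big)+\sum_{i=1}^k\big((n_i+1)\beta_i-\beta\big)\log d_i .
\end{equation}
\end{thmB}

This answers Problem 2. We record some special cases.

\begin{corollary}\label{values}\ \\
i) The Gaussian Mahler measure of every hyperdeterminant is rational.\\
ii) For the format $2\times\dots\times2$ with $k=2,3,4,5,6$ factors it equals $1$, $5$, $34$, $254$, $2116$.\\
iii) With $q=d-1$ and $\beta=(q^{n+1}+(-1)^n)/d$,
\[
M(\Disc_{n,d})=\sigma_nq^{n+1}+\sum_{j=1}^n(-1)^{n-j}H_jq^j+\big((n+1)q^n-\beta\big)\log d .
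\]
\end{corollary}

The next two theorems answer Problem 3.

\begin{thmC}
Fix $m\ge1$ and put $h=H_{m+1}-1$. Let $\Det_k$ be the hyperdeterminant of format $(m+1)\times\dots\times(m+1)$ with $k$ factors. As $k\to\infty$ its degree satisfies $\delta\sim e^{-m-1}(mk+1)!/m!^k$, and
\begin{align*}
\frac1\delta\log\|\Det_k\|_\infty&=\frac{kh}2+O_m(1),\\
\frac1\delta\log\max_{\|T\|=1}|\Det_k(T)|&=\frac k2\big(h-\log(m+1)\big)+O_m(1).
\end{align*}
\end{thmC}

\begin{thmD}
Fix $n\ge1$. As $d\to\infty$,
\[
\log\|\Disc_{n,d}\|_\infty=\frac{n(n+3)}2\,d^n\log d+O_n(d^n).
\]
\end{thmD}

\begin{corollary}\label{vertex}
The coefficients at the vertices of the Newton polytope have logarithm at most $O_m(\delta\log k)$ for $\Det_k$, and at most $nd^n\log d$ for $\Disc_{n,d}$. Hence for all large $k$, and all large $d$, the largest coefficient is not at a vertex.
\end{corollary}

We now describe earlier work. The height of $X$ itself is the Mahler measure of its Chow form, by work of Philippon, Soul\'e and Bost--Gillet--Soul\'e, see \cite{BGS}. Cassaigne and Maillot \cite{CM} computed heights of several hypersurfaces from their Igusa zeta functions. That method applies to relative invariants of prehomogeneous spaces, such as the determinant and the $2\times2\times2$ hyperdeterminant. It gives an independent check of the values $1$ and $5$ in Corollary \ref{values}. The case $n=1$ of part iii) is essentially the expected logarithmic energy computed by Armentano, Beltr\'an and Shub \cite{ABS}.

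Paul \cite{Paul} expressed the \emph{variation} of the norm of $\Delta_X$ along an orbit of the special linear group as a Bott--Chern integral for the jet bundle. Kapadia \cite{Kap} and Reboulet \cite{Reb} describe discriminants by Deligne pairings. These are the results closest to our Main Lemma. Lemma \ref{det} below is a one-parameter version of Paul's pointwise identity for the Chern forms of the jet bundle.

On the side of coefficients, Gelfand, Kapranov and Zelevinsky \cite{GKZ} determined those at the vertices of the Newton polytope. Huggins, Sturmfels, Yu and Yuster \cite{HSYY} expanded the $2\times2\times2\times2$ hyperdeterminant by computer. Its largest coefficient, $112464$, occurs at an interior point. Its maximum on the unit sphere was found by Chen and Djokovi\'c \cite{CD}. For resultants, Sombra \cite{Som} proved a general upper bound and, following a remark of Sturmfels, asked for the true size. D'Andrea and Hare \cite{DH} studied the Sylvester resultant. To our knowledge the constants in Theorems C and D were not known. We do not determine the constants hidden in the error terms.

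The Main Lemma is proved in Section 4, and Theorems A and B in Section 5. A reader interested only in these may skip Lemmas \ref{hadamard}, \ref{threelines} and \ref{monotone}, which are needed for Theorems C and D in Section 6.

\subsection{Notations and Preliminaries}

We use the arithmetic Chow rings and Chern classes of Gillet and Soul\'e \cite{GS1,GS2}, with $\hc_1(L)=(\dv s,-\log\|s\|^2)$ and $a(\eta)=(0,\eta)$. Recall that $a(\eta)\cdot y=a(\eta\wedge\om(y))$, where $\om(y)$ is the curvature form of $y$. A class with zero cycle class and zero curvature form is $a(\eta)$ for a closed form $\eta$. Arithmetic Chern classes vanish above the rank. They obey the usual rules for orthogonal sums and for twists by line bundles.

Let $\mathcal Y$ be smooth and projective over $\Z$, let $y\in\widehat{CH}{}^p(\mathcal Y)$, and let $Z$ be a cycle of dimension $p$. We write $\la y\mid Z\ra$ for twice the height pairing of \cite[\S2.3]{BGS}, and $\la y\ra$ if $Z=\mathcal Y$. Thus
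\[
\la a(\eta)\mid Z\ra=\int_{Z(\C)}\eta .
\]
We have $\la f^*y\mid Z\ra=\la y\mid f_*Z\ra$ for a morphism $f$ of such schemes, and $\la f_*y\mid Z\ra=\la y\mid f^*Z\ra$ if $f$ is smooth.

On $\PP^m_\Z$ with the standard metric, let $\hx=\hc_1(\cO(1))$ and let $x$ be its curvature form. Then \cite{GS2}
\begin{equation}\label{Pm}
\hx^{\,m+1}=a(\sigma_mx^m).
\end{equation}
All curvature matrices include the factor $\sqrt{-1}/2\pi$.

\section{Resultants and discriminants}

Let $\cX$ be an integral projective flat scheme over $\Z$ whose generic fibre $X$ is smooth of dimension $n$. Let $V$ be a lattice and let
\[
0\to K\to V\otimes\cO_\cX\to E\to0
\]
be an exact sequence of vector bundles, with $E$ of rank $n+1$. Write $\PP(K)$ and $\PP(V)$ for the schemes of lines. The push-forward of $\PP(K)$ to $\PP(V)$ is zero or a multiple of an integral divisor which is flat over $\Z$. So it is the divisor of a primitive polynomial $R_E$, the \emph{resultant} of $E$. Adding to $V$ a summand which maps to zero does not change $R_E$.

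If $E=J$ is the jet bundle, then $R_E=\pm\Delta_X$ by the biduality theorem \cite[Ch.~1]{GKZ}. If $E=L_0\oplus\dots\oplus L_n$ with the $L_j$ very ample and $V=H^0(\cX,E)$, then $R_E$ is the usual resultant $\Res(g_0,\dots,g_n)$.

In the second case let $\cX$ be smooth over $\Z$, and give $L_j$ a smooth metric with curvature $\om_j$. For complex sections whose divisors meet properly,
\begin{equation}\label{deligne}
\log|\Res(g)|^2-\la\hL_0\cdots\hL_n\ra=\sum_{j=0}^n\int_{\dv g_0\cdots\dv g_{j-1}}\log\|g_j\|^2\;\om_{j+1}\cdots\om_n .
\end{equation}
Both sides are the logarithm of the squared norm of the Deligne symbol of $g_0,\dots,g_n$, see \cite[\S1]{Zhang}. If the squared norm on $L_j$ is multiplied by $e^{-\psi}$, the right side changes by $-\int\psi\prod_{i\ne j}\om_i$. Together with the familiar concavity of the Monge--Amp\`ere energy, this gives an inequality of Hadamard type.

\begin{lemma}\label{hadamard}
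Let $L$ be very ample on the smooth scheme $\cX$, with a metric which is a uniform limit of smooth semipositive metrics. Let $\om$ be its curvature, $v=\int_X\om^n$ and $\mu=\om^n/v$. For complex sections $g_0,\dots,g_n$ of $L$,
\[
\log|\Res(g)|^2\le\la\hL^{n+1}\ra-v\sigma_n+(n+1)v\log\int_X\sum_j\|g_j\|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume that the metric is smooth and that the $g_j$ have no common zero. They define a map $X_\C\to\PP^n$ of degree $v$. Put $\psi=\log\sum\|g_j\|^2$. Then $e^{-\psi}\|\cdot\|^2$ is the pull-back of the standard metric, with curvature $\om_\psi\ge0$. For this metric the right side of \eqref{deligne} is $v$ times its value for the coordinates of $\PP^n$, and that value is $-\sigma_n$. Hence
\[
\log|\Res(g)|^2-\la\hL^{n+1}\ra=-v\sigma_n+\sum_{j=0}^n\int_X\psi\,\om_\psi^j\om^{n-j}.
\]
Integration by parts shows that the terms of the sum decrease with $j$. Bound each of them by the term $j=0$ and apply Jensen's inequality.
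\end{proof}

Now let $X$ be a Segre--Veronese variety, of degree $v$. Let $\theta_1,\dots,\theta_n$ be the operators $x_{ij}\,\partial/\partial x_{ij}$ with $1\le j\le n_i$, where $x_{i0},\dots,x_{in_i}$ are the coordinates of $\PP^{n_i}$. A \emph{face} $F$ of $X$ is a product of coordinate subspaces. The principal determinant factors as
\begin{equation}\label{principal}
\mathcal E(f):=\Res(f,\theta_1f,\dots,\theta_nf)=\pm\prod_F\Delta_F(f|_F).
\end{equation}
Up to a constant this is \cite[Ch.~10, Theorem 1.2]{GKZ}, where the multiplicities are $1$ because $X$ is smooth. The constant is $\pm1$ because $\mathcal E$ is nonzero modulo each prime $p$. Indeed, by Bertini's theorem a general $f$ over $\overline{\mathbb F}_p$ cuts every face transversally. Comparing degrees in \eqref{principal} gives
\begin{equation}\label{sumdeg}
\sum_F\deg\Delta_F=(n+1)v .
\end{equation}

The following lemma passes from averages to coefficients.

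\begin{lemma}\label{threelines}
Let $R\neq0$ be homogeneous of degree $\delta$ on $\C^N$ with the standard norm, and put $S(R)=\sup_{\|T\|^2\le N}\log|R(T)|^2$. Then
\[
2M(R)-S(R)-4(N+\delta)\le\log\|R\|_\infty^2\le S(R).
\]
\end{lemma}

\begin{proof}
Let $S_0$ be the supremum of $\log|R|^2$ on the unit torus. There are at most $2^{N+\delta}$ monomials, so
\[
\log\|R\|_\infty^2\le S_0\le\log\|R\|_\infty^2+2(N+\delta)\log2 .
\]
Since $S_0\le S(R)$, the upper bound follows. For the lower bound put $T_j(\zeta)=G_j|G_j|^{\zeta-1}$, and apply the three lines theorem to $R(T(\zeta))$ on the strip $0\le\operatorname{Re}\zeta\le2$. This gives
\[
2\log|R(G)|^2\le S_0+S(R)+\delta\log\Big(\frac1N\sum_j|G_j|^4\Big).
\]
Take expectations, using $\E|G_j|^4=2$ and $2\gamma+3\log2<4$.
\end{proof}

\section{Bott--Chern forms and the jet sequence}

Let $0\to S\to E\to Q\to0$ be an exact sequence, with the metrics on $S$ and $Q$ induced from $E$. Let $A$ be the second fundamental form, a $(1,0)$-form with values in $\operatorname{Hom}(S,Q)$. Let $K(u)$ be the curvature of the connection
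\[
\begin{pmatrix}\nabla_S&-A^*\\uA&\nabla_Q\end{pmatrix}
\]
on $E$. Its diagonal blocks are
\[
K_S-\tfrac{\sqrt{-1}}{2\pi}\,u\,A^*\wedge A,\qquad K_Q-\tfrac{\sqrt{-1}}{2\pi}\,u\,A\wedge A^* .
\]
For an invariant polynomial $\varphi$ put $\Phi(u)=\partial_b\,\varphi(K(u)+b\,\Pi_S)|_{b=0}$, where $\Pi_S$ is the orthogonal projection onto $S$. The formula of Bott and Chern \cite{BC}, in the arithmetic form given in \cite{GS2,Tam}, is
\begin{equation}\label{BC}
\widehat\varphi(S\oplus Q)-\widehat\varphi(E)=a(\widetilde\varphi),\qquad\widetilde\varphi=\int_0^1\frac{\Phi(u)-\Phi(0)}u\,du .
\end{equation}

We apply this on $X(\C)$ to the jet sequence
\begin{equation}\label{jets}
0\to\Omega\otimes L\to J\to L\to0 .
\end{equation}
Let $\om$ be the curvature of $L$ and fix $p\in X(\C)$. Choose an orthonormal basis $s_0,\dots,s_{N-1}$ of $V_\C$ such that $z_j=s_j/s_0$, $1\le j\le n$, are coordinates centred at $p$, and the remaining $s_j$ vanish to second order at $p$. At $p$ the $dz_j$ are orthonormal and $\om=\frac{\sqrt{-1}}{2\pi}\sum dz_j\wedge d\bar z_j$. The sections $s_j-z_js_0$ of the trivial bundle $V_\C$ project to a local frame of $\Omega\otimes L$. At $p$ they are orthogonal to the kernel of $V_\C\to J$ and have derivatives $-dz_j\otimes s_0$. Therefore $A=-(dz_1,\dots,dz_n)$ at $p$. The upper block of $K(u)$ is
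\[
\om+K_\Omega+u\Sigma,\qquad\Sigma_{ij}=-\tfrac{\sqrt{-1}}{2\pi}\,d\bar z_i\wedge dz_j .
\]
The case $u=1$ of the next lemma is due to Paul \cite[\S5]{Paul}.

\begin{lemma}\label{det}
For an indeterminate $t$ there is an identity of forms
\[
\det(t+K_\Omega+u\Sigma)=\frac{\det(t+K_\Omega)}{1-u\om/t}=\sum_{i+j\le n}c_j(\Omega)\,(u\om)^i\,t^{n-i-j}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\alpha\rho$, where $\rho$ is the row $(dz_j)$ and $\alpha$ is the column $(-\frac{\sqrt{-1}}{2\pi}d\bar z_i)$. Then $\rho\alpha=-\om$. The metric is K\"ahler, so the first Bianchi identity gives $\rho K_\Omega=0$. With $B=(t+K_\Omega)^{-1}$ we get $\rho B\alpha=-\om/t$. The entries of $\alpha$ and $\rho$ are odd, so
\[
\operatorname{tr}(B\Sigma)^i=-(\rho B\alpha)^i=-(-\om/t)^i .
\]
Hence $\log\det(1+uB\Sigma)=-\log(1-u\om/t)$. This is the first equality. The second follows because $c_j(\Omega)\om^i=0$ for $i+j>n$.
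\end{proof}

\begin{proposition}\label{jetBC}
For the sequence \eqref{jets},
\[
\int_X\widetilde c_{n+1}=-\sum_{j=0}^nH_{n-j}\int_Xc_j(\Omega)\,\om^{n-j}.
\]
\end{proposition}

\begin{proof}
The projection $1-\Pi_S$ has rank one, so
\[
\Phi(u)=c_n(K(u))-\det(\om+K_\Omega+u\Sigma).
\]
The integral of the first term is a Chern number and does not depend on $u$. Put $t=\om$ in the polynomial identity of Lemma \ref{det}. The determinant becomes $\sum_jc_j(\Omega)\om^{n-j}(1+u+\dots+u^{n-j})$. Now apply \eqref{BC}.
\end{proof}

\begin{proposition}\label{euler}
Give $\Omega_{\PP^m}$ the metric dual to $d$ times the Fubini--Study metric. Then
\begin{gather*}
\hc(\Omega_{\PP^m})=(1-\hx)^{m+1}+a\big((1-x)^{m+1}\lambda_{m,d}(x)\big),\\
\lambda_{m,d}(x):=\log(1-x)+\Big(\frac{m+1}{1-x}-1\Big)\log d .
\end{gather*}
\end{proposition}

\begin{proof}
First let $d=1$. Twisting \eqref{jets} by $\cO(-1)$ gives the Euler sequence $0\to\Omega\to\cO(-1)^{m+1}\to\cO\to0$. The curvature of the middle term is the scalar matrix $-x$. So $K(u)$ is block diagonal, with blocks $K_\Omega+u\Sigma$ and $-ux$, and $K_\Omega+\Sigma=-x$. Lemma \ref{det} now gives
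\[
\det(t+K_\Omega+u\Sigma)=\frac{(t-x)^{m+1}}{t-ux}.
\]
For the total Chern class we obtain
\[
\Phi(u)=(m+1)(1-x)^m-\frac{(1-x)^{m+1}}{1-ux},\qquad\widetilde c=(1-x)^{m+1}\log(1-x).
\]
This is the case $d=1$. In general the squared norm on $\Omega$ is divided by $d$. This is a twist by a line bundle of class $a(\log d)$. It adds $a(\log d\cdot\partial_t\det(t+K_\Omega)|_{t=1})$ to $\hc(\Omega)$, which is the remaining term.
\end{proof}

Call a Hermitian bundle \emph{semipositive} if at each point its curvature in a unitary frame has the form $\frac{\sqrt{-1}}{2\pi}A\wedge A^*$, for some matrix $A$ of $(1,0)$-forms. For line bundles this is the usual notion. The property passes to orthogonal sums and to quotients. The principal minors of such a curvature matrix are nonnegative forms \cite[\S5]{BC}.

\begin{lemma}\label{monotone}
Let $\cX$ be smooth and projective over $\Z$ of relative dimension $n$. Let $E$ have rank $n+1$, and let $h_0,h_1$ be semipositive metrics on $E$ whose duals satisfy $h_0^\vee\le h_1^\vee$. Then $\la\hc_{n+1}(E,h_0)\ra\le\la\hc_{n+1}(E,h_1)\ra$.
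\end{lemma}

\begin{proof}
Define $h_t$ by $h_t^\vee=(1-t)h_0^\vee+th_1^\vee$. For $0<t<1$ it is a quotient of the orthogonal sum of $h_0/(1-t)$ and $h_1/t$, so it is semipositive. The endomorphism $U=-h_t^{-1}\dot h_t$ is nonnegative. The Bott--Chern formula for a change of metric \cite{BC,GS2} gives
\[
\frac d{dt}\la\hc_{n+1}(E,h_t)\ra=\int_X\partial_b\det(K_{h_t}+bU)|_{b=0}.
\]
In a unitary frame which diagonalizes $U$ at a point, the integrand is a nonnegative combination of principal minors of $K_{h_t}$.
\end{proof}

\section{The Main Lemma}

Let $\cX$, $V$ and $E$ be as at the beginning of Section 2. Give $V_\C$ a conjugation invariant Hermitian norm, and give $E$ the quotient metric. Then $E$ is the pull-back of the universal quotient bundle $Q$ under a map $f$ from $\cX$ to a Grassmannian. We put $\la\hc_{n+1}(E)\mid\cX\ra=\la\hc_{n+1}(Q)\mid f_*\cX\ra$.

\begin{mainlemma}
We have $\deg R_E=\int_Xc_n(E)$ and
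\begin{equation}\label{main}
M(R_E)=\la\hc_{n+1}(E)\mid\cX\ra .
\end{equation}
\end{mainlemma}

\begin{proof}
We show that the two sides of \eqref{main} differ by a Chern number of $E$. We then evaluate this Chern number on split bundles.

\emph{Step 1: split bundles.} Let $\cX=\PP^n_\Z$ and $E_{\mathbf d}=\bigoplus_{j=0}^n\cO(d_j)$ with $d_j\ge1$. Let $V_{\mathbf d}=H^0(E_{\mathbf d})$ with the Bombieri--Weyl norm. The components $g_j$ of the Gaussian vector are independent. At each point $p$ we have $\E\log\|g_j(p)\|^2=-\gamma$. Average the $j$th term of \eqref{deligne} over $g_j$ first. This gives
\[
\E\log|\Res(g)|^2=\la\hL_0\cdots\hL_n\ra-\gamma\sum_j\prod_{i\ne j}d_i ,
\]
which is \eqref{main} for $E_{\mathbf d}$.

\emph{Step 2: a common Grassmannian.} Let $W$ be the orthogonal sum of $V$ and of the lattices $V_{\mathbf d}$ for all $\mathbf d\in\{1,\dots,n+1\}^{n+1}$. Regard $E$ and each $E_{\mathbf d}$ as a quotient of $W$, with the other summands mapping to zero. This changes neither side of \eqref{main}.

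Let $w$ be the rank of $W$. Let $\mathbb G$ be the Grassmannian of quotients of $W$ of rank $n+1$, with universal sequence $0\to K\to W\to Q\to0$. Consider the projections
\[
\mathbb G\xleftarrow{\ \pi\ }\PP(K)\xrightarrow{\ p\ }\PP(W).
\]
Let $\widehat\xi=\hc_1(\cO_{\PP(W)}(1))$, with cycle class $\xi$, and put
\[
\widehat s:=\pi_*p^*\widehat\xi^{\,w-1}\in\widehat{CH}{}^{n+1}(\mathbb G).
\]
The fibres of $\pi$ have dimension $w-n-2$, and $c(K)^{-1}=c(Q)$. Therefore $\pi_*p^*\xi^{w-n-2+j}=c_j(Q)$ in the Chow ring. For $j=n$ this gives the degree of $R_E$. For $j=n+1$ it shows that $\widehat s$ and $\hc_{n+1}(Q)$ have the same cycle class.

Their curvature forms are cohomologous and invariant under the unitary group of $W_\C$. Invariant forms on a Grassmannian are harmonic, so the two forms are equal. Hence
\begin{equation}\label{eta}
\widehat s=\hc_{n+1}(Q)+a(\eta)
\end{equation}
with $\eta$ closed. The class of $\eta$ is a symmetric polynomial of degree $n$ in the Chern roots of $Q$.

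\emph{Step 3: comparison.} For any $f\colon\cX\to\mathbb G$ as above we have $p_*\pi^*f_*\cX=\dv R_E$. Write $\delta=\deg R_E$, and let $\nu$ be the invariant probability measure on $\PP(W_\C)$. The projection formulas and the formula for the height of a divisor give
\begin{align*}
\la\widehat s\mid f_*\cX\ra=\la\widehat\xi^{\,w-1}\mid\dv R_E\ra&=\delta\la\widehat\xi^{\,w}\ra+\int\log\|R_E\|^2\,d\nu\\
&=M(R_E)+\kappa\delta .
\end{align*}
Here $\kappa=\la\widehat\xi^{\,w}\ra-\gamma-\E\log\|G\|^2$ depends only on the normed lattice $W$. Put $\eta'=\eta-\kappa c_n$. By \eqref{eta},
\[
M(R_E)-\la\hc_{n+1}(E)\mid\cX\ra=\int_X\eta'(E),
\]
and the symmetric polynomial $\eta'$ is the same for all $f$.

Apply this to the bundles $E_{\mathbf d}$. By Step 1, $\eta'(d_0,\dots,d_n)=0$ on $\{1,\dots,n+1\}^{n+1}$. The degree of $\eta'$ in each variable is at most $n$. So $\eta'=0$.
\end{proof}

\section{Completion of the proofs of Theorems A and B}

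\begin{proof}[Proof of Theorem A]
The Main Lemma gives $M(\Delta_X)=\la\hc_{n+1}(J)\mid\cX\ra$. The sequence \eqref{jets} is defined on the whole flag scheme, and there \eqref{BC} reads
\[
\hc_{n+1}(J)=\hc_n(\Omega\otimes L)\,\hL-a(\widetilde c_{n+1})=\sum_{j=0}^n\hc_j(\Omega)\,\hL^{\,n+1-j}-a(\widetilde c_{n+1}).
\]
The form $\widetilde c_{n+1}$ is compatible with restriction to $X(\C)$. Pair with $\cX$ and apply Proposition \ref{jetBC}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $\cX=\prod\PP^{n_i}_\Z$ and $\hL=\sum d_i\hx_i$. The bundle $\Omega$ is the orthogonal sum of the bundles of Proposition \ref{euler}. Put
\[
C(x)=\prod_i(1-x_i)^{n_i+1},\qquad\ell=\sum_id_ix_i,\qquad\Psi=\frac C{1-\ell}.
\]
The product of two classes $a(\eta)$ with $\eta$ closed is zero, so
\[
\hc(\Omega)=C(\hx)+a\Big(C(x)\sum_i\lambda_{n_i,d_i}(x_i)\Big).
\]
Since $\hc_{n+1}(\Omega)=0$, the arithmetic terms in \eqref{plucker} add up to the part of degree $n+1$ of $\hc(\Omega)(1-\hL)^{-1}$. By \eqref{Pm}, the monomial $\hx_i\,\hx^{\,\bn}$ has bracket $\sigma_{n_i}$, and all other monomials of degree $n+1$ vanish. Also $\sum_jH_j\ell^j=-\log(1-\ell)/(1-\ell)$. Write $[x^\bn]$ for the coefficient of $x^\bn$. Theorem A becomes
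\begin{equation}\label{coef}
M(\Delta_X)=\sum_i\sigma_{n_i}[x_ix^\bn]\Psi+[x^\bn]\,\Psi\cdot\Big(\sum_i\lambda_{n_i,d_i}(x_i)-\log(1-\ell)\Big).
\end{equation}

Substitute $x_i=z_i/(1+z_i)$ in Cauchy's formula. For any power series $g$ this gives
\[
[x^\bn]\,C(x)g(x)=[z^\bn]\,P^{-2}g(x(z)).
\]
Under this substitution $1-\ell=D/P$ and $\prod(1-x_i)=1/P$. Therefore
\begin{equation}\label{betas}
\begin{gathered}
\beta=[x^\bn]\Psi,\qquad\beta_i=[x^\bn]\frac\Psi{1-x_i},\\
\tau=[x^\bn]\,\Psi\cdot\Big(\sum_i\log(1-x_i)-\log(1-\ell)\Big).
\end{gathered}
\end{equation}
By \eqref{degree} we also have $\delta=[x^\bn]\,\Psi/(1-\ell)$. Hence
\[
[x_ix^\bn]\Psi=\frac1{n_i+1}[x^\bn]\frac{\partial\Psi}{\partial x_i}=\frac{d_i\delta}{n_i+1}-\beta_i .
\]
Inserting these expressions in \eqref{coef} gives \eqref{sv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
Part i) is clear from \eqref{sv}. For iii) take $P=1+z$ and $D=1-qz$. For ii) work modulo the squares $z_i^2$ and put $t=\sum z_i$. Then $P=e^t$ and $D=e^t(1-t)$. For $k=2,\dots,6$ one finds
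\begin{gather*}
\delta=2,\,4,\,24,\,128,\,880,\qquad\beta_i=1,\,0,\,6,\,16,\,120,\\
\tau=1,\,-1,\,10,\,14,\,196,
\end{gather*}
and $M=\tau+k(\delta/2-\beta_i)$.
\end{proof}

\section{The largest coefficient}

Throughout this section the monomials are orthonormal. For hyperdeterminants this is the norm of Theorem B.

\subsection{Proof of Theorem C}

Implied constants depend only on $m$. We first estimate \eqref{sv} for all formats with $d_i=1$ and $n_i\le m$. Factors with $n_i=0$ are omitted, so there are at most $n$ factors. Let $v=n!/\prod n_i!$ be the degree of $X$. Define $p_j$ by
\[
p_jv=\sum_{|\mathbf a|=j,\ \mathbf a\le\bn}\ \prod_i\binom{n_i+1}{a_i}\cdot\frac{(n-j)!}{\prod_i(n_i-a_i)!}.
\]
This number equals $(-1)^j\int c_j(\Omega)c_1(L)^{n-j}$. It is also the sum of the degrees of the faces of codimension $j$. Since $\binom{n_i+1}{a}\le(m+1)^a/a!$,
\begin{equation}\label{pj}
p_j\le(m+1)^j\,\frac{(n-j)!}{n!}\sum_{|\mathbf a|=j}\prod_i\binom{n_i}{a_i}=\frac{(m+1)^j}{j!}.
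\end{equation}

Expand \eqref{betas} and take absolute values. This gives $|\beta_i|\le v\sum p_j=O(v)$. The coefficients of $(1-x)^{n_i+1}\log(1-x)$ are at most $2^{m+1}$ in absolute value, so in the same way $|\tau|\le(2^{m+1}n+H_n)\,v\sum p_j$. Theorem B therefore gives
\begin{equation}\label{Mest}
M(\Delta_X)=\deg\Delta_X\cdot\sum_i(H_{n_i+1}-1)+O\big((n+1)v\big).
\end{equation}

Now let $X=(\PP^m)^k$, so that $n=mk$ and $N=(m+1)^k$, and put $\varepsilon=(n+1)v$. For fixed $j$, the terms of $p_j$ with all $a_i\le1$ already tend to $(m+1)^j/j!$. By \eqref{degree}, \eqref{pj} and dominated convergence,
\[
\frac\delta\varepsilon=\sum_j(-1)^j\,\frac{n-j+1}{n+1}\,p_j\longrightarrow e^{-m-1}.
\]
This is the stated asymptotic for $\delta$. In particular $\varepsilon=O(\delta)$ and $N=O(\delta)$, and \eqref{Mest} becomes
\begin{equation}\label{MDet}
M(\Det_k)=\delta kh+O(\delta).
\end{equation}

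Let $F$ be a face of codimension $j$ and degree $v_F$. For $F$ the sum in \eqref{Mest} is $kh+O(j)$. By \eqref{sumdeg} applied to $F$ we have $\deg\Delta_F\le(n+1)v_F$. Hence
\[
\E\log|\Delta_F(G)|^2=kh\deg\Delta_F+O\big((j+1)(n+1)v_F\big).
\]
Sum over the proper faces and use \eqref{sumdeg} and \eqref{pj}. We obtain
\begin{equation}\label{faces}
\sum_{F\ne X}\E\log|\Delta_F(G)|^2=(\varepsilon-\delta)kh+O(\varepsilon).
\end{equation}

Next we bound $S(\Det_k)$. Let $\|T\|^2\le N$ and put $f=T+G$. For every homogeneous polynomial $R\ne0$,
\begin{equation}\label{subharm}
\E\log|R(f)|\ge\log|R(T)|,\qquad\E\log|R(f)|\ge\E\log|R(G)| .
\end{equation}
The first is the submean inequality. The second holds because $\zeta\mapsto\E\log|R(\zeta T+G)|$ is subharmonic and depends only on $|\zeta|$.

Apply Lemma \ref{hadamard} to $f,\theta_1f,\dots,\theta_nf$. Each $\theta_j$ is an orthogonal projection of $V_\C$. For $g\in V_\C$ the integral of the pointwise squared norm against $\mu$ is $\|g\|^2/N$. Also $\E\|f\|^2\le2N$. By \eqref{Pm} we have $\la\hL^{n+1}\ra=\varepsilon kh$, and $v\sigma_n\ge\varepsilon(\log(n+1)-1)$. Jensen's inequality gives
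\[
\E\log|\mathcal E(f)|^2\le\varepsilon kh-v\sigma_n+\varepsilon\log(2n+2)\le\varepsilon kh+2\varepsilon .
\]
Combining this with \eqref{principal}, \eqref{subharm} and \eqref{faces},
\[
\log|\Det_k(T)|^2\le\E\log|\mathcal E(f)|^2-\sum_{F\ne X}\E\log|\Delta_F(G)|^2\le\delta kh+O(\delta).
\]
So $S(\Det_k)\le\delta kh+O(\delta)$. By \eqref{MDet} and Lemma \ref{threelines}, both $\log\|\Det_k\|_\infty^2$ and $S(\Det_k)$ equal $\delta kh+O(\delta)$. Passing to the unit sphere subtracts $\delta\log N$ from $S(\Det_k)$. This proves Theorem C. \qed

\subsection{Proof of Theorem D}

All constants depend only on $n$. Put $q=d-1$ and $N=\binom{n+d}n$. Both $N$ and $\delta=(n+1)q^n$ are $O(d^n)$. We use the classical identity \cite[Ch.~13]{GKZ}
\begin{equation}\label{grad}
\Res(\nabla f)=\pm d^{\,\beta}\Disc_{n,d}(f),\qquad\beta=\frac{q^{n+1}+(-1)^n}d=d^n+O(d^{n-1}).
\end{equation}
We also use the following case of the height formula for toric varieties \cite{BPS}. Let $w_b>0$ be given for each exponent $b$ of degree $q$. Metrize $L=\cO_{\PP^n}(q)$ by $\|g(x)\|^2=|g(x)|^2/\max_bw_b|x^b|^2$. Then
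\begin{equation}\label{toric}
\la\hL^{n+1}\ra=(n+1)!\int\vartheta(y)\,dy .
\end{equation}
The integral is over the simplex $\{y\ge0,\ \sum y_j=q\}$, of volume $q^n/n!$, and $\vartheta$ is the least concave function with $\vartheta(b)\ge\log w_b$.

\medskip
\emph{The upper bound.} Take all $w_b=1$ in Lemma \ref{hadamard}. Then $\la\hL^{n+1}\ra=0$ and $\mu$ is Haar measure on the unit torus. If $\|f\|^2\le N$ then $\sum_j\|\partial_jf\|^2\le d^2N$, so
\[
\log|\Res(\nabla f)|^2\le(n+1)q^n\log(d^2N).
\]
Since $(n+1)(n+2)-2=n(n+3)$, the identity \eqref{grad} gives
\begin{equation}\label{upperD}
S(\Disc_{n,d})\le n(n+3)\,d^n\log d+O(d^n).
\end{equation}

\medskip
\emph{The lower bound.} The covariance of the gradient of the random form $G$ at $x\in\C^{n+1}$ is
\[
\mathcal G(x,\xi)=\sum_{|a|=d}|\partial_\xi x^a|^2,\qquad\xi\in\C^{n+1}.
\]
For an exponent $b$ of degree $q$ put $r(b)=\min_jb_j$.

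\begin{lemma}\label{cov}
There are constants $c>0$ and $r_0\ge1$ with the following property. Put $w_b=c\,r(b)^{n+2}$ if $r(b)\ge r_0$, and $w_b=(n+1)^{-d}$ otherwise. Then $\mathcal G(x,\xi)\ge w_b|x^b|^2|\xi|^2$ for all $b$, $x$ and $\xi$.
\end{lemma}

\begin{proof}
The multinomial coefficients are at most $(n+1)^d$. So
\[
(n+1)^d\,\mathcal G(x,\xi)\ge\partial_\xi\overline{\partial_\xi}\,|x|^{2d}\ge|x|^{2q}|\xi|^2\ge|x^b|^2|\xi|^2 .
\]
This settles the second case.

Now let $r=r(b)\ge r_0$. By continuity we may assume that all $x_j\ne0$. Put $\eta_j=\xi_j/x_j$, so that $\partial_\xi x^a=(\eta\cdot a)x^a$. Choose $i$ with $|\xi_i|$ maximal, and define $a_0$ by $x^{a_0}=x_ix^b$. Let
\[
B=\Big\{u\in\Z^{n+1}:\sum u_j=0,\ |u_j|\le r\Big\},\qquad\Lambda=\max_{u\in B}|\eta\cdot(a_0+u)| .
\]
Each $a_0+u$ is an exponent of degree $d$. Taking $u$ with two nonzero entries $\pm r$ shows that $r|\eta_i-\eta_j|\le\Lambda$. Hence $d|\eta_i|\le|\eta\cdot a_0|+d\Lambda/r$. Since $r\le d$, we get $\Lambda\ge r|\eta_i|/2$.

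As $r\to\infty$ the set $B/r$ equidistributes in a fixed $n$-dimensional polytope. The complex affine functions of supremum $1$ on this polytope form a compact family, and each has a zero set of measure zero. So we can choose $c_1>0$ and $r_0$ such that $|\eta\cdot(a_0+u)|\ge c_1\Lambda$ for at least three quarters of the $u\in B$. The set $B$ is symmetric, so $|x^u|\ge1$ for at least half of the $u\in B$. At least a quarter satisfy both conditions, and therefore
\[
\mathcal G(x,\xi)\ge\tfrac14|B|\,c_1^2\Lambda^2|x^{a_0}|^2\ge\tfrac1{16}|B|\,c_1^2r^2|x^b|^2|\xi_i|^2\ge c\,r^{n+2}|x^b|^2|\xi|^2 .\qedhere
\]
\end{proof}

We estimate \eqref{toric} for these weights. Subdivide the simplex into lattice cells on which each coordinate varies by at most $1$. The cells with a vertex satisfying $r(b)<r_0$ have total volume $O(d^{n-1})$, and on them $\vartheta\ge-O(d)$. On the other cells $\vartheta(y)\ge(n+2)\log\min_jy_j-O(1)$. The nonpositive function $\log(\min_jy_j/q)$ has a finite mean over the simplex, independent of $q$. Hence
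\begin{equation}\label{roof}
\la\hL^{n+1}\ra\ge(n+1)(n+2)\,d^n\log d-O(d^n).
\end{equation}

Let $E=\cO(q)^{n+1}$ on $\PP^n_\Z$. Let $G'$ be a standard Gaussian vector in $H^0(E)_\C$, independent of $G$. For $t>0$ the vector $\nabla G+tG'$ is the standard Gaussian of a conjugation invariant Hermitian norm on $H^0(E)_\C$. Let $h_1$ be the corresponding quotient metric on $E$. It is semipositive. Its dual is the covariance of $\nabla G+tG'$, so $h_1^\vee\ge\mathcal G$.

For a positive integer $p$, replace $\max_bw_b|x^b|^2$ by the mean of order $p$ of the numbers $w_b|x^b|^2$. This defines a smooth semipositive metric on $\cO(q)$, and hence a diagonal metric $h_0$ on $E$. By Lemma \ref{cov} we have $h_0^\vee\le h_1^\vee$. The Main Lemma and Lemma \ref{monotone} give
\[
\E\log|\Res(\nabla G+tG')|^2+\gamma(n+1)q^n=\la\hc_{n+1}(E,h_1)\ra\ge\la\hc_{n+1}(E,h_0)\ra .
\]
As $p\to\infty$ the metrics on $\cO(q)$ converge uniformly, so the right side tends to the number estimated in \eqref{roof}. Now let $t\to0$. For $t\le1$ the integrands on the left have a common integrable upper bound, so Fatou's lemma applies. With \eqref{grad} we conclude that
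\[
M(\Disc_{n,d})\ge n(n+3)\,d^n\log d-O(d^n).
\]
Theorem D follows from this inequality, \eqref{upperD} and Lemma \ref{threelines}. \qed

\begin{proof}[Proof of Corollary \ref{vertex}]
Take initial monomials in \eqref{principal} for a generic weight. This shows that each vertex coefficient of $\Delta_X$ divides a vertex coefficient of $\mathcal E$. By \cite[Ch.~10, Theorem 1.4]{GKZ} the latter has the form $\pm\prod v_j^{v_j}$, where the $v_j$ are the normalized volumes of the simplices of a triangulation. Since $\sum v_j=v$, its absolute value is at most $v^v$. For $\Disc_{n,d}$ we have $v=d^n$. For $\Det_k$ we have $v\le k^n$ and $nv=O(\delta)$. Now compare with Theorems C and D.
\end{proof}

\end{document}
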